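# A sharp threshold for boundary conditions on the discretized half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the boundary parameter of a discretized half-line controls the boundary condition in the continuum limit. We treat the singular potentials $V$ for which $x^2V(x)$ is monotone near the origin. Fine-tuning the parameter recovers every self-adjoint extension, in the norm resolvent sense, as long as $V$ is no more attractive than $-(4/\pi^2)x^{-2}\ln^2x$. The constant $4/\pi^2$ is sharp: beyond it, no boundary term on a fixed number of lattice sites affects the limit. Without tuning, the Dirichlet-type condition is generic precisely when the singularity is non-oscillatory. Applications include the Coulomb potential, where we derive a parameter shift previously seen numerically, and the potentials $-gx^{-\beta}$ with $\beta>2$, where we find explicitly the extension that the lattice selects.

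## 1 Introduction

A Hamiltonian $-d^2/dx^2+V(x)$ on the half-line often needs a boundary condition at the origin before it generates unitary evolution. The admissible conditions form a circle of self-adjoint extensions [1]. For regular $V$ this is the Robin family. For strongly attractive $V$, the circle parametrizes the phase with which a particle returns from the singularity [2]. One would like to know which points of the circle a given short-distance regularization can produce.

A lattice is one such regularization, and in polymer quantization it is regarded as fundamental [3]. Kunstatter and Louko [4] introduced half-line lattice Hamiltonians with a boundary parameter $\alpha$. They concluded that tuning $\alpha$ with the lattice spacing reproduces the whole circle, while an untuned $\alpha$ generically gives the Dirichlet-type condition. They derived this for the free particle and supported it numerically for the Coulomb potential and a wormhole Hamiltonian. Further numerical work appears in [5].

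Norm resolvent limits of lattice Hamiltonians are known for regular potentials in the full space [6], and for Dirichlet and Neumann conditions with bounded potentials [7]. For inverse square potentials in three or more dimensions, Lizama [8] proved strong convergence to the Friedrichs extension below the lattice Hardy threshold. Within the continuum, regularized singular potentials are known to exhibit limit cycles [9, 10]. Hu, Portaluri and Wu [11] proved that a smoothed inverse square potential yields every extension when its boundary condition is tuned, and that the untuned Dirichlet condition has no limit at supercritical coupling.

In this paper we prove both conclusions of [4] for a general class of singular potentials, and we find where each ceases to hold. With $x^2V(x)$ monotone near the origin, the results are as follows.

1. Tuning is all or nothing: if two different extensions are continuum limits, then every extension is. We give a necessary and sufficient condition for this (Theorem 1).
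2. For a non-oscillatory singularity, every fixed $\alpha$ with at most one exception gives the Friedrichs extension (Theorem 2). For an oscillatory singularity, no fixed $\alpha$ gives a limit (Theorem 1).
3. Tuning works if $V\ge -x^{-2}\bigl[\frac2\pi\ln\frac1x+C\bigr]^2$ near the origin. It has no effect at all if $V\le -x^{-2}\bigl[\frac2\pi\ln\frac1x+5\ln\ln\frac1x\bigr]^2$ (Theorem 3).
4. For $V=-gx^{-\beta}$ with $\beta>2$, the lattice selects an extension whose phase is an explicit function of the spacing (Theorem 4).

The third result is the main one, and its mechanism has no continuum counterpart. The lattice kinetic energy is bounded above, so a particle falling into a strong singularity is Bragg reflected before it reaches the boundary. It then senses $\alpha$ only by tunnelling.

Section 2 sets up the comparison between the lattice and the continuum. Section 3 treats inverse square and weaker singularities, Section 4 stronger singularities, and Section 5 power laws. Section 6 contains concluding remarks.

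Units are dimensionless, and $h$ is the lattice spacing, called $\bar\mu$ in [4]. The letter $C$ denotes positive constants independent of $h$ and of the lattice site.

## 2 Continuum limit for nonrelativistic Hamiltonians

### 2.1 Schrödinger half-line

Throughout, $V$ is real and continuous on $(0,\infty)$, and bounded and uniformly continuous on $[1,\infty)$. We assume that

$$\kappa(x):=-x^2V(x)$$

is monotone near the origin, and we write $\lambda:=\lim_{x\to0}\kappa(x)$. Monotonicity holds for every potential given near the origin by a finite expression in powers, exponentials and logarithms.

We also assume that the origin is in the limit circle case, since otherwise there is no boundary condition to choose. This means that all solutions of $-y''+Vy=0$ are square integrable near the origin. It requires $-\frac34\le\lambda\le\infty$, and it is automatic when $\lambda>-\frac34$.

Fix $x_0<\frac12$ with $\kappa$ monotone on $(0,2x_0]$. Let $\mathcal S$ be the space of real solutions of $-y''+Vy=0$, with norm $\bigl(y(x_0)^2+y'(x_0)^2\bigr)^{1/2}$. The self-adjoint extensions $H_w$ are labelled by the nonzero $w\in\mathcal S$ modulo scaling, through the boundary condition

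$$\lim_{x\to0}(w\psi'-w'\psi)=0 .$$

We write $R_w:=(H_w-i)^{-1}$.

The origin is *oscillatory* if zeros of the solutions accumulate there. This happens for $\lambda>\frac14$ and does not happen for $\lambda<\frac14$. In the non-oscillatory case there is a principal solution $u$, with $u/y\to0$ at the origin for every independent solution $y$, and $H_u$ is the Friedrichs extension [12]. For regular $V$ this is the Dirichlet condition.

### 2.2 Polymer half-line

The Hamiltonian of [4] acts on sequences $(c_m)_{m\ge1}$ by

$$(H_{h,\alpha}c)_m=\frac{2c_m-c_{m+1}-c_{m-1}}{h^2}+V(mh)c_m,\qquad c_0:=\alpha c_1,\quad\alpha\in\mathbb R .\tag{2.1}$$

We identify $c$ with the step function equal to $c_m$ on $((m-1)h,mh]$. Lattice resolvents, in particular $R_{h,\alpha}:=(H_{h,\alpha}-i)^{-1}$, are extended by zero on the orthogonal complement of the step functions in $L_2(\mathbb R_+)$.

With $a_m:=c_{m+1}-c_m$, $\kappa_m:=\kappa(mh)$ and $q_m:=\kappa_m/m^2$, the equation $H_{h,\alpha}c=f$ reads

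$$a_{m-1}-a_m=q_mc_m+h^2f_m,\qquad m\ge1 .\tag{2.2}$$

Let $N:=\lfloor x_0/h\rfloor$. For $y\in\mathcal S$, let $y^h$ be the solution of (2.2) with $f=0$, $c_N=y(x_0)$ and $a_N/h=y'(x_0)$. No boundary condition is imposed on $y^h$. By the standard convergence of one-step methods, $y^h$ and its difference quotient converge to $y$ and $y'$ locally uniformly on $(0,\infty)$.

The condition $c_0=\alpha c_1$ singles out a unit vector $w(h,\alpha)\in\mathcal S$, unique up to sign. Decreasing $x_0$ changes the direction of $w(h,\alpha)$ by $o(1)$, uniformly in $\alpha$, so we may take $x_0$ as small as we wish.

Let $\chi_\epsilon$ be the characteristic function of $(0,\epsilon]$. We call a family of vectors $c^h$ *tight* if $\lim_{\epsilon\to0}\limsup_{h\to0}\|\chi_\epsilon c^h\|=0$. The decisive property will be

> **(T)** The family $y^h$ is tight for every $y\in\mathcal S$.

This is a lattice version of the $L_2$ continuity of solution spaces used in [11].

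### 2.3 Green's functions

We first simplify the potential away from the origin. Let $U$ be bounded and uniformly continuous, and let it vanish on $(0,2x_0]$. Adding $U$ to $V$ affects neither the boundary conditions, nor $w(h,\alpha)$, nor (T).

It also preserves norm and strong convergence of the resolvents. Indeed, the sampled $U$ converges uniformly to $U$, so a Neumann series gives the claim at spectral parameters with large imaginary part. The resolvent identity then carries it to $i$.

We may hence assume that $V=1$ for large $x$. Let $\phi$ be the solution that equals $e^{-x}$ there. Its lattice counterpart $\phi_h$ equals $e^{-k_hmh}$ there, where $2\cosh(k_hh)=2+h^2$. It converges to $\phi$ locally uniformly, together with its difference quotient, and in $L_2(\epsilon,\infty)$ for each $\epsilon>0$.

Statements about limits will be proved by extracting subsequences. Consider therefore a sequence $h\to0$, with $\alpha$ possibly depending on $h$, along which $w(h,\alpha)\to w$. By including a bump in $U$ we can arrange that $\phi$ is not proportional to $w$, because the Prüfer angle of $\phi$ at $x_0$ is strictly monotone in the height of the bump.

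Then $H_w$, and $H_{h,\alpha}$ for small $h$, have bounded inverses $G_w$ and $G_{h,\alpha}$ with kernels

$$\frac{w(x_<)\,\phi(x_>)}{W},\qquad \frac{w(h,\alpha)^h(x_<)\,\phi_h(x_>)}{W_h}.\tag{2.3}$$

Here $W=w'\phi-w\phi'\neq0$, and the lattice Wronskian $W_h$ tends to $W$.

On $(\epsilon,\infty)^2$ the two kernels differ by at most $o(1)\,e^{-|x-x'|/2}$. This follows from local uniform convergence and the exponential form of the solutions at large $x$. By Schur's test, the corresponding operators converge in norm.

The Hilbert–Schmidt norm of $\chi_\epsilon G_w$ tends to zero with $\epsilon$, since $w$ and $\phi$ are square integrable near the origin. The kernels are symmetric, so we conclude that

$$\lim_{\epsilon\to0}\limsup_{h\to0}\|\chi_\epsilon G_{h,\alpha}\|=0\tag{2.4}$$

implies $G_{h,\alpha}\to G_w$ in norm. Since $R=G(1-iG)^{-1}$, it also implies $R_{h,\alpha}\to R_w$ in norm.

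The same Hilbert–Schmidt estimate shows that (T) implies (2.4) for arbitrary $\alpha(h)$. Formula (2.3) also shows that $R_w$ is norm continuous in $w$.

### 2.4 Continuum limit

We shall use one further fact:

> **(D)** For fixed $\alpha$, the family $w(h,\alpha)^h$ is tight and (2.4) holds.

For $\lambda<\infty$ this follows from (T), which is proved in subsection 3.1. For $\lambda=\infty$ it is proved in subsection 4.1. Neither proof uses the present subsection.

**Theorem 1.**

(a) *For fixed $\alpha$, $\|R_{h,\alpha}-R_{w(h,\alpha)}\|\to0$ as $h\to0$.*

(b) *If the origin is oscillatory and $\alpha$ is fixed, every extension is the norm resolvent limit of $H_{h,\alpha}$ along some sequence $h\to0$.*

(c) *The following are equivalent:*

- *(i) Property (T) holds.*
- *(ii) $\sup_\alpha\|R_{h,\alpha}-R_{w(h,\alpha)}\|\to0$ as $h\to0$.*
- *(iii) Every extension is the norm resolvent limit of $H_{h,\alpha(h)}$ as $h\to0$, for a suitable function $\alpha(h)$.*
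- *(iv) Two different extensions are strong resolvent limits of this form.*

Part (a) follows from (D) and subsection 2.3.

For (b), take $w\in\mathcal S$ and a zero $x_1\in(0,x_0)$ of $w$. Let $\hat c_h$ be the piecewise linear interpolation of the zero-energy solution with $c_0=\alpha$ and $c_1=1$. It depends continuously on $h$, and all its zeros are sign changes.

If $\hat c_h(x_1)\ne0$ for all small $h$, the number of zeros in $[h,x_1]$ is locally constant in $h$, and hence constant. But this number tends to infinity, by local uniform convergence to oscillatory solutions. Thus $\hat c_h(x_1)=0$ along some sequence $h\to0$. Along it the direction of $w(h,\alpha)$ tends to that of $w$, and (a) applies.

In (c), subsection 2.3 gives (i)⇒(ii). For (ii)⇒(iii), the extension $H_w$ is obtained with

$$\alpha(h)=w^h_0/w^h_1,$$

where $w$ is perturbed by $o(1)$ if the denominator vanishes. The implication (iii)⇒(iv) is trivial.

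Suppose finally that (iv) holds and (T) fails. Some $y^h$ is then not tight along any subsequence of some sequence $h\to0$. Pass to a subsequence with $w(h,0)\to s$, and take $\phi$ independent of $s$. One of the two limits in (iv) is an $R_w\neq R_s$. Choose $f$ with $(R_w-R_s)f\ne0$.

Let $e_j$ be the lattice vector supported at site $j$. As $H_{h,\alpha}-H_{h,0}$ acts only on the first site, $(R_{h,\alpha}-R_{h,0})f$ is a multiple of $(1-iG_{h,0})^{-1}G_{h,0}e_1$. By (2.3), $G_{h,0}e_1$ is a multiple of $\phi_h$. Hence

$$(1-iG_{h,0})(R_{h,\alpha(h)}-R_{h,0})f=A_h\phi_h$$

for some numbers $A_h$.

The left side converges in $L_2$ to a nonzero vector. Since $\phi_h\to\phi$ locally uniformly, $A_h$ has a finite nonzero limit, and so $\phi_h\to\phi$ in $L_2$. Thus $\phi_h$ is tight, and by (D) so is $w(h,0)^h$. But $y^h$ is a combination of these two with bounded coefficients, a contradiction.

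## 3 Inverse square and weaker singularities

In this section $\lambda<\infty$, and $\nu:=\sqrt{1/4-\lambda}$ is non-negative or imaginary.

**Theorem 2.** *If $\lambda<\infty$, then (T) holds, so every extension is obtained by tuning. If moreover the origin is non-oscillatory, there is a value $\alpha_c\in\mathbb R\cup\{\infty\}$, depending only on $\lambda$, such that $H_{h,\alpha}$ converges in the norm resolvent sense to the Friedrichs extension for every fixed $\alpha\ne\alpha_c$.*

### 3.1 Fine-tuned limit

Put $p_m:=ma_m-\frac12c_m$ and $Y_m:=(c_m,p_m)^T$. For $f=0$, equation (2.2) is equivalent to

$$Y_{m-1}=\Bigl[1-\frac1{2m}-\frac{A(\kappa_m)}{m}-q_mP\Bigr]Y_m,\qquad
A(\kappa):=\begin{pmatrix}0&1\\ \frac14-\kappa&0\end{pmatrix},\quad
P:=\begin{pmatrix}1&0\\ \frac12&0\end{pmatrix}.\tag{3.1}$$

For $c=y^h$, the starting vector $Y_N$ is bounded as $h\to0$.

Suppose first that $\lambda>-\frac34$. The eigenvalues of $A(\lambda)$ are $\pm\nu$, and $\operatorname{Re}\nu<1$. Choose $\nu'\in(\operatorname{Re}\nu,1)$ and a Euclidean norm in which the symmetric part of $A(\lambda)$ has norm less than $\nu'$. For small $x_0$ the same bound holds for every $A(\kappa_m)$ with $m\le N$.

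The matrix in (3.1) then has norm at most $1+(\nu'-\frac12)/m+C/m^2$. Therefore

$$|c_m|\le C(mh)^{1/2-\nu'},\qquad 1\le m\le N,$$

and (T) follows because $\nu'<1$.

Suppose next that $\lambda=-\frac34$, and put $\tilde\nu(x):=\sqrt{1/4-\kappa(x)}$. In the norm $\bigl(c^2+p^2/\tilde\nu(mh)^2\bigr)^{1/2}$, the matrix $A(\kappa_m)$ is symmetric with eigenvalues $\pm\tilde\nu(mh)$. Since $\tilde\nu$ is monotone and tends to $1$, the changes of norm between successive sites cost a bounded factor in total. Replacing the sum of $\tilde\nu(mh)/m$ by an integral costs a bounded error for the same reason. Hence

$$|c_m|\le C\,\Omega(mh),\qquad \Omega(x):=x^{1/2}\exp\int_x^{x_0}\tilde\nu(x')\,\frac{dx'}{x'} .$$

As $\Omega$ varies by a bounded factor on each $[mh,(m+1)h]$, it remains to show that $\Omega$ is square integrable near the origin.

With $t=\ln(1/x)$ and $y=x^{1/2}\eta(t)$, the continuum equation is $\ddot\eta=\tilde\nu^2\eta$. Take $\eta,\dot\eta>0$ at $x_0$. Then $r=\dot\eta/\eta$ obeys $\dot r=\tilde\nu^2-r^2$ and stays between two positive constants. Consequently

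$$\int(\tilde\nu-r)\,dt=\bigl[\ln(\tilde\nu+r)\bigr]-\int\frac{d\tilde\nu}{\tilde\nu+r}$$

is bounded. This solution $y$ is thus comparable to $\Omega$, and the limit circle assumption completes the proof of (T).

### 3.2 Limit at fixed $\alpha$

Let the origin be non-oscillatory, so that $0\le\nu\le1$. For a solution $v$ put $\rho^v:=xv'/v-\frac12$. Then

$$x\,\frac{d\rho^v}{dx}=\tfrac14-\kappa-(\rho^v)^2 .$$

This forces $\rho^v$ to tend to $\nu$ or $-\nu$ as $x\to0$. The limit $\nu>0$ makes $v$ principal, so $\rho^v\to-\nu$ for every non-principal $v$.

The lattice counterpart $\rho_m:=p_m/c_m$ satisfies

$$\rho_{m+1}=\Phi_m(\rho_m),\qquad \Phi_m(\rho):=\rho+\frac{\frac14-\rho^2}{m+\frac12+\rho}-\frac{\kappa_{m+1}}{m+1},$$

and $\Phi_m$ is increasing for $\rho>-m-\frac12$.

We construct a lower barrier for this recursion. Let $v$ be non-principal. Choose $\epsilon$ so that on $(0,2\epsilon]$ we have $-2\le\rho^v\le\frac18$ and $\kappa$ varies by less than $1$. For $m_0\le m\le\epsilon/h$ set

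$$r_m:=\rho^v(mh)+D_m,\qquad D_m:=\frac{2-|\kappa_m-\kappa_{m_0}|}{\sqrt m}.$$

Write $\delta_m:=|\kappa_{m+1}-\kappa_m|$. Comparing the two Riccati equations over one step gives

$$\Phi_m(r_m)-r_{m+1}=D_m-D_{m+1}-\frac{(2\rho^v(mh)+D_m)D_m}{m}+O\Bigl(\frac1{m^2}+\frac{\delta_m}m\Bigr),$$

uniformly in $h$ and $m_0$. For large $m_0$, monotonicity of $\kappa$ gives

$$D_m-D_{m+1}\ge \frac{0.4\,D_m}m+\frac{\delta_m}{\sqrt{m+1}},\qquad 2\rho^v(mh)+D_m\le0.3 .$$

As $D_m\ge m^{-1/2}$, it follows that $\Phi_m(r_m)\ge r_{m+1}$ when $m_0$ is large enough.

Now consider the solution with $c_0=\alpha$ and $c_1=1$. As $h\to0$ with $m$ fixed, it tends to a solution of

$$c_{m+1}+c_{m-1}=(2-\lambda/m^2)c_m .$$

This recursion has two solutions with full asymptotic expansions at large $m$ [13, §2.9(ii)]. The recessive one has leading term $m^{1/2-\nu}$. The other has leading term $m^{1/2+\nu}$ if $\nu>0$, and $m^{1/2}\ln m$ if $\nu=0$. Define $\alpha_c$ as $c_0/c_1$ for the recessive solution. For $\lambda=0$ this gives $\alpha_c=1$.

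If $\alpha\ne\alpha_c$, the limiting solution has $\rho_m+\nu\to2\nu$ when $\nu>0$, and $\rho_m\sim1/\ln m$ when $\nu=0$. We can therefore fix a large $m_0$ at which it satisfies $\rho_{m_0}>-\nu+2/\sqrt{m_0}$. Then $\rho_{m_0}>r_{m_0}$ for small $h$, and by induction $\rho_m\ge r_m$ up to $m=\epsilon/h$.

Every limit point $w$ of $w(h,\alpha)$ hence satisfies $\rho^w\ge\rho^v$ near the origin, for every non-principal $v$. Suppose $w$ is not principal, and take $w$ and the principal solution $u$ positive near the origin. Then $v=w+u$ is non-principal and $v/w$ is strictly increasing, so $\rho^v>\rho^w$. This contradiction shows that $w$ is principal, and Theorem 1(a) completes the proof of Theorem 2.

### 3.3 Coulomb potential

For $V=-1/x$, the extensions are labelled in [4] by

$$\bigl(\tilde L-\Psi(1)-\Psi(2)\bigr)\psi(0)+\lim_{x\to0}\Bigl(\frac{\psi(x)-\psi(0)}x+\psi(0)\ln x\Bigr)=0,\tag{3.2}$$

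where $\Psi$ is the digamma function. The tuning used there is $1/\alpha=1-h\bigl(\tilde L_P-\Psi(1)-\Psi(2)+\ln h\bigr)$. The numerics of [4] indicated a shift of about $0.423$ between $\tilde L_P$ and $\tilde L$, which was left unexplained.

Normalize $c_0=1$ and put $b:=2\Psi(1)+\Psi(2)-\tilde L_P$. Summing (2.2) gives

$$\frac{a_m}h=b-\ln(mh)+O(1/m)-\sum_{j=1}^m\frac{c_j-1}j ,\qquad m\ge1,$$

while $a_0/h=O(\ln h)$. If $|c_j-1|\le\sqrt{jh}$ for $j\le m$, then $c_{m+1}-1=O(x\ln x)$ at $x=(m+1)h$. By induction, the bound $|c_j-1|\le\sqrt{jh}$ therefore holds for $j\le N$ when $x_0$ is small.

The limiting solution thus has $w(0)=1$ and $w'=b-\ln x+O(\sqrt x)$, so the limit in (3.2) equals $b+1$. By Theorems 1 and 2, the lattice Hamiltonians converge in the norm resolvent sense to the extension with

$$\tilde L=\tilde L_P-\Psi(2).$$

Since $\Psi(2)=0.42278\ldots$, this agrees with Table 1 of [4].

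## 4 Stronger singularities

In this section $\lambda=\infty$. We take $x_0$ so small that $\kappa\ge2$ on $(0,2x_0]$. Our aim is the following threshold.

**Theorem 3.**

(a) *If $\sqrt{\kappa(x)}\le\frac2\pi\ln\frac1x+C$ near the origin, then (T) holds. Every extension is then a norm resolvent limit of $H_{h,\alpha(h)}$.*

(b) *Let $K$ be a positive integer, and suppose that near the origin*

$$\sqrt{\kappa(x)}\ge\frac2\pi\ln\frac1x+(2K+3)\ln\ln\frac1x .$$

*Then for every $f\in L_2(\mathbb R_+)$,*

$$\sup_M\bigl\|(H_{h,0}+M-i)^{-1}f-R_{w(h,0)}f\bigr\|\to0\qquad(h\to0),$$

*where $M$ ranges over all Hermitian matrices acting on the first $K$ sites. In particular, no choice of $M(h)$ yields a strong resolvent limit as $h\to0$.*

The parameter $\alpha$ corresponds to $K=1$. For $V=-\xi x^{-2}\ln^2x$ near the origin, with $\xi>0$, tuning therefore works if and only if $\xi\le4/\pi^2$.

### 4.1 An energy estimate

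We first prove (D). The condition $c_0=\alpha c_1$ is equivalent to $c_0=0$ with $q_1$ replaced by $q_1+\alpha$, and we make this replacement in the present subsection.

Monotonicity of $\kappa$ gives $q_m/q_{m-1}\le(1-1/m)^2$ before the replacement. For fixed $\alpha$ and small $h$, the replacement changes $q_1$ by less than half. Setting $1/q_0:=0$, we hence have

$$\frac1{q_m}-\frac1{q_{m-1}}\ge\frac1{mq_m},\qquad1\le m\le N+1 .\tag{4.1}$$

For real $c$ and $f$ satisfying (2.2), define

$$F_m:=\frac{a_m^2}{q_m}+c_mc_{m+1}=\Bigl(\frac1{q_m}-\frac14\Bigr)a_m^2+\frac{(c_m+c_{m+1})^2}4 .\tag{4.2}$$

This is a lattice form of Sonin's function [14, §7.31]. We have $F_0=0$, and (2.2) gives

$$F_m-F_{m-1}=\Bigl(\frac1{q_m}-\frac1{q_{m-1}}\Bigr)a_{m-1}^2-\frac{h^2f_m(a_m+a_{m-1})}{q_m}.\tag{4.3}$$

Put

$$E:=c_N^2+(a_N/h)^2+\|f\|^2,\qquad D:=\sum_{m=1}^{N+1}\frac{a_{m-1}^2}{mq_m}.$$

Both $F_N$ and the last term of $D$ are at most $CE$.

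The $q_m$ decrease, and $(m+1)h^4/q_m\le h$ for $m\le N$. By the Cauchy–Schwarz inequality, the absolute values of the source terms in (4.3) then sum over $m\le N$ to at most $2D^{1/2}\|f\|$. Summing (4.3) and using (4.1) gives $D\le CE+2(DE)^{1/2}$. Hence $D\le CE$, and $F_m\le CE$ for all $m\le N$.

To bound $c_m$, we use $c_m^2+c_{m+1}^2\le2F_m+a_m^2$ when $q_m\le4$, and we solve (2.2) for $c_m$ when $q_m>4$. This gives

$$c_m^2\le\begin{cases}2F_m+4a_m^2/q_{m+1},&q_m\le4,\\[2pt] a_{m-1}^2/q_m+a_m^2/q_{m+1}+h^4f_m^2,&q_m>4 .\end{cases}\tag{4.4}$$

Summing, we obtain

$$h\sum_{mh\le\epsilon}c_m^2\le C\epsilon E,\qquad h\le\epsilon\le x_0 .\tag{4.5}$$

With $f=0$, (4.5) shows that $w(h,\alpha)^h$ is tight and bounded in $L_2(0,x_0)$.

Now take $c=G_{h,\alpha}f$. At the sites $N$ and $N+1$, (2.3) expresses $c$ as a single combination of $\phi_h$ and $w(h,\alpha)^h$, with coefficients bounded by $C\|f\|$. Thus $E\le C\|f\|^2$, and (4.5) gives (2.4). This proves (D).

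### 4.2 The Bragg barrier

Let $n$ be the last site with $m\le N$ and $q_m>4$. At the sites $m\le n$, a zero-energy particle would need more kinetic energy than the lattice maximum $4/h^2$. As $h\to0$, we have $n\to\infty$ and $nh\to0$.

Throughout this subsection $c=y^h$, where $y\in\mathcal S$ is any unit vector.

**Outside the barrier.** For $n<m\le N$, equations (4.2) and (4.3) show that $0\le F_m\le F_N\le C$. Summing (4.3) from $m=n+2$ and using the first line of (4.4) gives

$$h\sum_{n<m\le\epsilon/h}c_m^2\le C\epsilon .\tag{4.6}$$

A failure of (T) can therefore come only from the barrier.

**At the turning point.** Use in (3.1) the norm $\|Y\|_m^2:=c^2+p^2/(\kappa_m-\frac14)$. In it, $A(\kappa_m)$ is antisymmetric with norm at most $\sqrt{\kappa_m}$, and $\|P\|\le2$. Since $\|\cdot\|_{m-1}\le\|\cdot\|_m$, we get

$$\|Y_{m-1}\|_{m-1}\le\Bigl(1-\frac1{2m}+3q_m\Bigr)\|Y_m\|_m .$$

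Let $m_1:=4(n+1)^2$, so that $m_1\ge\kappa_{n+1}$. If $m_1\le N$, then $\sum_{m_1<m\le N}q_m\le1$, and hence

$$F_{m_1}\le C\|Y_{m_1}\|_{m_1}^2\le Cm_1/N\le Cn^2h .$$

If $m_1>N$, then $F_N\le C\le Cn^2h$. In either case, monotonicity of $F_m$ gives

$$0\le F_{n+1}\le F_{n+2}\le Cn^2h .$$

Put $b_m:=c_m+c_{m+1}$. By (4.2), both $b_{n+1}^2$ and $(4-q_{n+1})a_{n+1}^2$ are at most $Cn^2h$. By (4.1) and (4.3),

$$a_{n+1}^2\le4(n+2)(F_{n+2}-F_{n+1})\le Cn^3h .$$

In these variables the recursion reads

$$\begin{pmatrix}b_{m-1}\\a_{m-1}\end{pmatrix}=\frac12\begin{pmatrix}2-q_m&q_m-4\\ q_m&2-q_m\end{pmatrix}\begin{pmatrix}b_m\\a_m\end{pmatrix}.\tag{4.7}$$

Applying it at $m=n+1$, we find

$$b_n^2\le Cn^2h,\qquad a_n^2+c_{n+1}^2\le Cn^3h .\tag{4.8}$$

**Upper bound in the barrier.** Let $L:=1+\frac12\sqrt{\kappa(h)}$. Then $L\ge n+1$ and $q_m\le4L^2/m^2$.

For $m\le n$, the absolute values of the entries in (4.7) increase with $q_m$. Hence $(|b_m|,|a_m|)$ is bounded componentwise by the sequence $(\bar b_m,\bar a_m)$ obtained as follows: start from $(|b_n|,|a_n|)$, take absolute values of the entries in (4.7), and replace $q_m$ by $4L^2/m^2$.

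Put $\bar\gamma_m:=2\operatorname{arccosh}(L/m)$ and $t_m:=\sqrt{1-m^2/L^2}$. In the coordinates $(\bar b/t_m,\bar a)$, the comparison matrix is

$$\begin{pmatrix}\cosh\bar\gamma_m&\sinh\bar\gamma_m\\ \sinh\bar\gamma_m&\cosh\bar\gamma_m\end{pmatrix}.$$

As $t_{m-1}>t_m$, the quantity $Q_m:=\bar b_m^2/t_m^2+\bar a_m^2$ satisfies $Q_{m-1}\le e^{2\bar\gamma_m}Q_m$. We also have $c_m^2\le Q_m$. Since $t_n^2\ge1/L$, (4.8) gives $Q_n\le CL^3h$.

The tunnelling exponent is governed by the integral

$$\int_0^L2\operatorname{arccosh}(L/u)\,du=\pi L .\tag{4.9}$$

The integrand is decreasing and is at least $2\ln(L/u)$. Therefore

$$\sum_{m=2}^n\bar\gamma_m\le\int_1^L2\operatorname{arccosh}(L/u)\,du\le\pi L-2\ln L .$$

It follows that $Q_1\le ChL^{-1}e^{2\pi L}$. For $2\le m\le n$, the same bound holds for $Q_m$ with the extra factor $e^{-2\bar\gamma_2}\le(2/L)^4$. Summing over $m$, we obtain

$$h\sum_{m=1}^nc_m^2\le C\,\frac{h^2\,e^{\pi\sqrt{\kappa(h)}}}{\sqrt{\kappa(h)}} .\tag{4.10}$$

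**Lower bound in the barrier.** Let $s:=w(h,0)^h$ and $d_m:=(-1)^ms_m$, with the sign chosen so that $d_1>0$. For $m\le n$,

$$d_{m+1}+d_{m-1}=2\cosh\gamma_m\,d_m,\qquad\gamma_m:=2\operatorname{arccosh}\bigl(\tfrac12\sqrt{q_m}\bigr).$$

Since $d_0=0$ and $\gamma_m$ decreases, induction gives

$$d_{m+1}\ge e^{\gamma_m}d_m,\qquad1\le m\le n .\tag{4.11}$$

From $\kappa_m\ge\kappa_n>4n^2$ we have $\gamma_m\ge2\operatorname{arccosh}(n/m)$. Fix $K$. Using (4.9) and $\operatorname{arccosh}z\le\ln 2z$, we find

$$\sum_{m=K+1}^n\gamma_m\ge\pi n-2(K+1)\ln n-C .$$

With (4.8) and (4.11), this gives

$$s_K^2+s_{K+1}^2\le Chn^{4K+7}e^{-2\pi n}.$$

Finally, the Wronskian identity $|s_{K+1}\phi_{h,K}-s_K\phi_{h,K+1}|=h|W_h|$ yields

$$h\bigl(\phi_{h,K}^2+\phi_{h,K+1}^2\bigr)\ge C^{-1}W_h^2\,h^2\,n^{-4K-7}e^{2\pi n}.\tag{4.12}$$

### 4.3 Continuum limit

Under the hypothesis of Theorem 3(a), the right side of (4.10) is at most $C/\sqrt{\kappa(h)}$, which tends to zero. Together with (4.6), this proves (T).

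For part (b), work along a sequence on which $w(h,0)$ converges. Choose $\phi$ as in subsection 2.3, so that $W_h$ has a nonzero limit and $G_h:=G_{h,0}$ converges in norm.

We first show that (4.12) diverges. Let $\ell:=-\ln\bigl((n+1)h\bigr)$, which tends to infinity. The right side of (4.12) is at least $C^{-1}n^{-4K-9}e^{2\pi n-2\ell}$. The hypothesis gives

$$2(n+1)\ge\sqrt{\kappa_{n+1}}\ge\frac2\pi\ell+(2K+3)\ln\ell .$$

If $n\le\ell$, the bound is hence at least $C^{-1}\ell^{\,\pi(2K+3)-4K-9}$, and this exponent is positive. If $n>\ell$, it is at least $C^{-1}n^{-4K-9}e^{(2\pi-2)n}$. In both cases it diverges.

Let $\Pi_h$ be the orthogonal projection onto the span of $G_he_1,\dots,G_he_K$. A unit vector in this span equals $A\phi_h$ at all sites $m\ge K$, for some number $A$. The divergence of (4.12) forces $A\to0$, uniformly over such vectors. Thus $\|(1-\chi_\epsilon)\Pi_h\|\to0$ for each $\epsilon>0$, and so $\Pi_h\to0$ strongly.

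Given $f$, put

$$g_h:=(1-iG_h)^{-1}f,\qquad f_h:=(1-iG_h)(1-\Pi_h)g_h .$$

Since $g_h$ converges in norm, $f_h\to f$. The vector $R_{h,0}f_h=G_h(1-\Pi_h)g_h$ is orthogonal to $e_1,\dots,e_K$, so every $M$ annihilates it. Therefore

$$(H_{h,0}+M-i)^{-1}f_h=R_{h,0}f_h .$$

Both resolvents have norm at most one, so their values on $f$ differ by at most $2\|f-f_h\|$, uniformly in $M$. Theorem 1(a) now gives the estimate in (b). By Theorem 1(b), $R_{w(h,0)}$ accumulates at the resolvent of every extension, which gives the last assertion.

## 5 Power-law potentials

Let $V=-gx^{-\beta}$ near the origin, with $g>0$ and $\beta>2$. Theorem 3(b) applies for every $K$, so the lattice alone determines the boundary condition. We now compute it.

### 5.1 Schrödinger half-line

Put

$$Z(x):=x^{\beta/4}\exp\Bigl(-\frac{2i\sqrt g}{\beta-2}\,x^{1-\beta/2}\Bigr).$$

For a real solution $y$, define the complex amplitude $\Gamma(x)$ by $(y,y')=\operatorname{Im}[\Gamma\,(Z,Z')]$. The Liouville–Green theorem [13, §2.7(iii)] gives

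$$\Gamma(x)=\Gamma(0)\bigl(1+O(x^{\beta/2-1})\bigr).\tag{5.1}$$

Let $w_\Theta$ be the solution with $\Gamma(0)=e^{i\Theta}$. The extensions are labelled by $\Theta$ modulo $\pi$ [2]. For example, $\beta=4$ gives $w_\Theta=x\sin(\Theta-\sqrt g/x)$ near the origin.

### 5.2 Polymer half-line

**Theorem 4.** *With $\mathrm B$ the Euler beta function, let*

$$\Theta(h):=\mathrm B\Bigl(\frac12-\frac1\beta,\frac12\Bigr)\Bigl(\frac g4\Bigr)^{1/\beta}h^{2/\beta-1}-\frac\pi4 .$$

*Then $\|R_{h,\alpha}-R_{w_{\Theta(h)}}\|\to0$ for every fixed $\alpha$. The difference also tends to zero strongly, uniformly in $\alpha\in\mathbb R$.*

By Theorems 1(a) and 3(b), it suffices to show for fixed $\alpha$ that the phase of $w(h,\alpha)$ is $\Theta(h)+o(1)$ modulo $\pi$. We use discrete WKB matching [15, 16, 17], supplying the error estimates needed here.

We have $q_m=4(\mu/m)^\beta$, where $\mu:=(g/4)^{1/\beta}h^{2/\beta-1}$. For $u>\mu$ define

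$$k(u):=2\arcsin\bigl[(\mu/u)^{\beta/2}\bigr],\qquad S(u):=\pi\mu-\frac\pi4+\int_\mu^uk,\qquad z(u):=\frac{e^{iS(u)}}{\sqrt{\sin k(u)}} .$$

The solution $c=w(h,\alpha)^h$ obeys $c_{m+1}+c_{m-1}=2\cos k(m)\,c_m$ for $\mu<m\le N$.

Let $\sigma:=(\mu/4\beta)^{1/3}$. Fix a large $T$ and a small $\epsilon$, and consider the range $\mu+T\sigma\le m\le\epsilon/h$. There

$$\operatorname{Im}\bigl[\overline{z(m)}\,z(m+1)\bigr]=1+O(|k'|/\sin k)=1+o(1).\tag{5.2}$$

We may therefore define $\Gamma_m$ by $(c_m,c_{m+1})=\operatorname{Im}\bigl[\Gamma_m\,(z(m),z(m+1))\bigr]$.

**Turning point.** Put $d_m:=(-1)^mc_m$ and $t:=(m-\mu)/\sigma$. The second difference of $d_m$ equals $(q_m-4)d_m$, and $\sigma^2(q_m-4)\to-t$ locally uniformly in $t$.

After normalizing the Cauchy data at $t=0$, every limit point of $d$ thus solves $d''=-td$, with convergence of the difference quotients. By (4.11), with $q_1$ replaced by $q_1+\alpha$, $|d_m|$ increases for $m<\mu$. The limit is hence bounded as $t\to-\infty$, and it is a multiple of $\operatorname{Ai}(-t)$.

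On the other hand, $\pi m-S(m)=\frac\pi4+\int_\mu^m(\pi-k)$. For $t>0$ this gives

$$\sigma^{-1/2}(-1)^mz(m)\to t^{-1/4}\exp\Bigl[-i\Bigl(\tfrac23t^{3/2}+\tfrac\pi4\Bigr)\Bigr],$$

together with the difference quotients. Now $\operatorname{Ai}(-t)$ is asymptotic to $\pi^{-1/2}t^{-1/4}\sin\bigl(\frac23t^{3/2}+\frac\pi4\bigr)$. The error relative to the amplitude is $O(t^{-3/2})$, for both the function and its derivative [13, §9.7]. Hence, modulo $\pi$,

$$\arg\Gamma_m=O(T^{-3/2})+o(1)\qquad\text{at }m=\lceil\mu+T\sigma\rceil .\tag{5.3}$$

**Propagation.** Taylor expansion gives

$$\frac{z(m\pm1)}{z(m)}=e^{\pm ik}\Bigl[1+\frac i2k'\mp\frac12k'\cot k+O\Bigl(\frac{k'^2}{\sin^2k}+\frac{|k''|}{\sin k}\Bigr)\Bigr].$$

The terms linear in $k'$ cancel in the sum of the two expressions. Thus $z$ solves the recursion up to the displayed remainder times $z(m)$. With (5.2) and $|z|^2=1/\sin k$, this yields

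$$|\Gamma_m-\Gamma_{m-1}|\le C\,|\Gamma_{m-1}|\Bigl(\frac{k'^2}{\sin^3k}+\frac{|k''|}{\sin^2k}\Bigr).$$

The last factor is $O\bigl(\mu^{1/2}(m-\mu)^{-5/2}\bigr)$ for $m\le2\mu$, and $O\bigl(\mu^{-\beta/2}m^{\beta/2-2}\bigr)$ for $m\ge2\mu$. Its sum over our range is $O(T^{-3/2}+\epsilon^{\beta/2-1})$. The argument of $\Gamma_m$ changes by at most this order.

**Continuum region.** Changing the integration variable to $k$ gives

$$\pi\mu+\int_\mu^\infty k\,du=\mu\int_0^\pi\bigl(\sin\tfrac k2\bigr)^{-2/\beta}dk=\mu\,\mathrm B\Bigl(\frac12-\frac1\beta,\frac12\Bigr).$$

Thus $S(m)=\Theta(h)-\int_m^\infty k$. As $h\to0$ with $mh\to\epsilon$, it follows that

$$h^{1/2}g^{1/4}e^{-i\Theta(h)}z(m)\to Z(\epsilon),$$

and the difference quotient tends to $Z'(\epsilon)$.

Combining this with (5.1), (5.3) and the propagation estimate, the phase of $w(h,\alpha)$ is

$$\Theta(h)+O\bigl(T^{-3/2}+\epsilon^{\beta/2-1}\bigr)+o(1)\pmod\pi .$$

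Letting first $h\to0$, and then $T\to\infty$ and $\epsilon\to0$, proves Theorem 4.

## 6 Conclusions

The two conclusions of Kunstatter and Louko have different ranges of validity. The Dirichlet-type condition is generic exactly for non-oscillatory singularities, which for the scale invariant potential $-\lambda/x^2$ means $\lambda\le\frac14$. Fine-tuning works for that potential at every limit circle coupling, and it continues to work up to and including $-(4/\pi^2)x^{-2}\ln^2x$.

The location of this threshold reflects a competition between two factors. Low-energy states couple to a resonant boundary site with squared strength of order $h^{-2}$, while tunnelling through the Bragg barrier costs $e^{-\pi\sqrt\kappa}$. The bounds (4.10) and (4.12) make this balance precise. Beyond the threshold, the lattice still resolves the singularity, but the resulting boundary condition is set by the spacing and keeps changing as the spacing decreases.

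Some questions remain. The explicit conditions in Theorem 3 leave a window of width $O(\ln\ln\frac1x)$ in $\sqrt\kappa$, where we have only the criterion of Theorem 1. We have not identified the limit at the exceptional value $\alpha_c$. We have also not treated non-monotone $x^2V$, or position-dependent kinetic terms such as that of the wormhole throat in [4].
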